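\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmorbits}{Theorem~\ref{orbits}}
\newtheorem*{thmminimizer}{Theorem~\ref{minimizer}}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[Ubiquity of persistent elements via commutators]{Dehn filling and commutators: \\ Short proofs of the ubiquity of persistent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

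\begin{abstract}
An element of a knot group is persistent if no nontrivial Dehn filling kills it. Ito, Motegi and Teragaito proved that persistent elements meet infinitely many non-meridional automorphic orbits in every nontrivial knot group. They also proved that, for a hyperbolic knot without torsion surgery, a subgroup contains a persistent element unless a single nontrivial filling kills the whole subgroup. We give short proofs of both theorems. The first treats all knots at once, using one numerical invariant defined by $\SU$--representations. The second replaces stable commutator length by the observation that a filling which kills $g^mh$ also kills $[g,h]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K\subset S^3$ be a nontrivial knot with group $G=G(K)$, meridian $\mu$ and preferred longitude $\lambda$. Dehn filling along a slope $r=p/q\in\Q$ gives a closed manifold $K(r)$ and an epimorphism
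\[
p_r\colon G\to \pi_1(K(r)),
\]
whose kernel $\ncl{r}$ is the normal closure of $\mu^p\lambda^q$. Following Ito, Motegi and Teragaito \cite{IMT1,IMT2}, for an element $g$ and a subgroup $H$ of $G$ we put
\[
\cS(g)=\{r\in\Q \mid p_r(g)=1\},\qquad \cS_\cap(H)=\bigcap_{h\in H}\cS(h).
\]
The element $g$ is \emph{persistent} if $\cS(g)=\emptyset$. Property P \cite{KM1} amounts to the persistence of $\mu$. The main results of \cite{IMT2} show that there are many other persistent elements, whether one counts automorphic orbits or looks inside subgroups.

\subsection{Motivation}

These results have short statements, but their proofs in \cite{IMT2} are long.

The theorem on automorphic orbits is proved there separately for cabled, hyperbolic, prime non-cabled satellite, and composite knots. The proof draws on Shalen's theorem on Baumslag--Solitar relations \cite{Shalen}, Heegaard Floer theory, the normal generators constructed in \cite{SWW,Dutra}, the torus decomposition, Mostow--Prasad rigidity, and results of Tsau and Johannson on automorphisms. A construction of persistent elements that applies to all knots appears in \cite{IMT3}, but there the elements are told apart by the hyperbolic holonomy.

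The theorem on subgroups rests on the Shrinking Lemma of \cite{IMT1,IMT2}. That lemma is proved by bounding stable commutator length from below, uniformly over all hyperbolic fillings, with the help of Calegari's inequality \cite{Cal}. It applies to a non-peripheral element paired with an element of $[G,G]$, so a further argument is needed to find suitable pairs in a given subgroup.

The purpose of this article is to prove the same theorems without these tools.

\subsection{Results}

The \emph{automorphic orbit} of $g$ is $\{\varphi(g)\mid\varphi\in\mathrm{Aut}(G)\}$. We call $g$ a \emph{homological generator} if its class generates $G/[G,G]\cong\mathbb{Z}$.

\begin{theorem}[{\cite[Theorem 1.3]{IMT2}}]\label{orbits}
Let $K$ be any nontrivial knot. There are infinitely many automorphic orbits in $G(K)$ which contain a persistent homological generator and contain no power of $\mu$.
\end{theorem}

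To prove this, we measure how close to $1$ the image of $g$ can be under a non-abelian $\SU$--representation. The resulting number $d(g)$ is invariant under $\mathrm{Aut}(G)$ by its definition, so we need no information about automorphisms. A homological generator with $d(g)>0$ is persistent, and we find ones with $d(g)$ positive and arbitrarily small. The only deep input is the theorem of Kronheimer and Mrowka \cite{KM2}, which is the $\SU$ strengthening of Property P. We also adapt Thom's construction of almost laws \cite{Thom}, and prove the version we need.

A hyperbolic knot $K$ is called \emph{torsion-free} if $\pi_1(K(r))$ is torsion-free for all $r\in\Q$. A \emph{minimizer} of a subgroup $H$ is an element $h_0\in H$ with $\cS(h_0)=\cS_\cap(H)$.

\begin{theorem}[{\cite[Theorem 1.6]{IMT2}}]\label{minimizer}
If $K$ is a torsion-free hyperbolic knot and $H\ne\{1\}$ is a subgroup of $G(K)$, then $H$ contains a minimizer.
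\end{theorem}

The new point in our proof is the inclusion $\cS(g^mh)\subset\cS([g,h])$. When $g$ and $h$ do not commute, it confines the slopes to a finite set independent of $m$, and no uniform estimate is needed. As in \cite{IMT2}, Theorem~\ref{minimizer} determines which subgroups have persistent elements.

\begin{theorem}[{\cite[Theorem 1.7]{IMT2}}]\label{characterization}
For a subgroup $H$ of the group of a torsion-free hyperbolic knot, the following are equivalent.
\begin{enumerate}
\item Some element of $H$ is persistent.
\item There is no $r\in\Q$ with $H\subset\ncl{r}$.
\item $\cS_\cap(H)=\emptyset$.
\end{enumerate}
\end{theorem}

The last statement is proved in \cite[Theorem 1.13]{IMT2} for torsion-free hyperbolic knots. That hypothesis is unnecessary.

\begin{theorem}\label{complement}
For any nontrivial knot $K$, the complement of each proper subgroup of $G(K)$ contains a persistent element.
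\end{theorem}

Throughout, $[g,h]=ghg^{-1}h^{-1}$. Section~\ref{sec:minimizers} can be read independently of Section~\ref{sec:orbits}.

\section{Automorphic orbits of persistent elements}\label{sec:orbits}

This section is devoted to the following result.

\begin{thmorbits}
Let $K$ be any nontrivial knot. There are infinitely many automorphic orbits in $G(K)$ which contain a persistent homological generator and contain no power of $\mu$.
\end{thmorbits}

\subsection{An invariant of automorphic orbits}

\begin{theorem}[{Kronheimer--Mrowka \cite[Theorem 1]{KM2}}]\label{KM}
If $K$ is a nontrivial knot and $r\in\Q$ satisfies $|r|\le2$, then there is a homomorphism $\pi_1(K(r))\to\SU$ with non-cyclic image.
\end{theorem}

We use this only for $r=1/q$. In that case $\pi_1(K(r))$ is perfect, so the image is a nontrivial perfect group. In particular it is non-abelian.

Identify $\SU$ with the unit quaternions. For a homomorphism $\rho\colon G\to\SU$ write $\|g\|_\rho=|\rho(g)-1|$. This number is at most $2$, and is unchanged when $g$ is conjugated or inverted. We also have the classical inequalities
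\begin{equation}\label{norm}
\|gh\|_\rho\le\|g\|_\rho+\|h\|_\rho,\qquad \|[g,h]\|_\rho\le2\,\|g\|_\rho\,\|h\|_\rho .
\end{equation}
They follow from $ab-1=(a-1)b+(b-1)$ and $ab-ba=(a-1)(b-1)-(b-1)(a-1)$, respectively.

\begin{definition}
Let $R$ be the set of homomorphisms $G\to\SU$ with non-abelian image, which is nonempty by Theorem~\ref{KM}. For $g\in G$ put
\[
d(g)=\inf_{\rho\in R}\|g\|_\rho .
\]
\end{definition}

Precomposition with an automorphism of $G$ permutes $R$. Hence \emph{$d$ is constant on automorphic orbits.}

\begin{lemma}\label{criterion}
A homological generator $g$ with $d(g)>0$ is persistent.
\end{lemma}

\begin{proof}
Suppose that $p_r(g)=1$. The class of $g$ generates $H_1(K(r))$, so this group is trivial and $r=1/q$ for some integer $q\ne0$. Theorem~\ref{KM} gives $\rho\in R$ which factors through $p_r$. Then $\rho(g)=1$, and so $d(g)=0$.
\end{proof}

The next lemma expresses the known fact that the trivial representation of $G$ is not a limit of non-abelian ones; compare \cite[Section 3]{KM2}.

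\begin{lemma}\label{meridian}
$d(\mu)>0$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be Wirtinger generators, numbered along $K$. They are conjugate to $\mu$, and for each $i<n$ we have $x_{i+1}=yx_iy^{-1}$, where $y=x_k^{\pm1}$ for some $k$. Given $\rho\in R$, put $D=\max_{i,j}\|x_ix_j^{-1}\|_\rho$. This is positive because $\rho(G)$ is not cyclic. By \eqref{norm},
\[
\|x_{i+1}x_i^{-1}\|_\rho=\|[y,\,x_ix_k^{-1}]\|_\rho\le 2\,\|\mu\|_\rho\,D .
\]
The triangle inequality now gives $D\le 2n\|\mu\|_\rho D$. Thus $\|\mu\|_\rho\ge 1/(2n)$ for all $\rho\in R$.
\end{proof}

\subsection{Uniformly small commutators}

\begin{lemma}\label{dense}
Some $\rho_0\in R$ has dense image.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{KM} with $r=1/120$. We obtain $\rho_0\in R$ with nontrivial perfect image and with $\rho_0(\mu)=\rho_0(\lambda)^{-120}$. By the classical list of closed subgroups of $\SU$, a proper one is either solvable or binary icosahedral of order $120$. A nontrivial perfect group cannot lie in a solvable group. If $\rho_0(G)$ lay in a group of order $120$, then $\rho_0(\mu)=1$, and $\rho_0$ would be trivial.
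\end{proof}

Fix such a $\rho_0$. The following lemma and the idea of its proof are adapted from Thom \cite[Section 3]{Thom}.

\begin{lemma}\label{small}
For every $\eta>0$ there is $v\in[G,G]$ such that $\rho_0(v)\ne\pm1$ and $\|v\|_\rho\le\eta$ for all $\rho\in R$.
\end{lemma}

\begin{proof}
Call $g\in G$ \emph{visible} if $\rho_0(g)\ne\pm1$. The group $\SU/\{\pm1\}=\SO$ is simple and non-abelian, so none of its nontrivial elements centralizes a nontrivial conjugacy class. By density, if $g$ and $h$ are visible, then $[g,aha^{-1}]$ is visible for some $a\in G$. Choose such a commutator and denote it by $g*h$. By \eqref{norm}, for every $\rho$,
\begin{equation}\label{star}
\|g*h\|_\rho\le2\,\|g\|_\rho\|h\|_\rho\le4\min\{\|g\|_\rho,\|h\|_\rho\}.
\end{equation}
By density again, there is $x\in G$ such that $x,x^2,\dots,x^{25}$ are all visible. Define visible elements
\[
u_{k,0}=x^k,\qquad u_{k,j+1}=u_{k,j}*u_{k,j},\qquad v_j=(\cdots(u_{1,j}*u_{2,j})*\cdots)*u_{25,j}\in[G,G],
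\]
where $1\le k\le25$ and $j\ge0$.

Let $\rho\in R$. The $26$ points $1,\rho(x),\dots,\rho(x)^{25}$ lie on a circle of length $2\pi$, so two of them are within $2\pi/26<1/4$ of each other. Thus $\|x^k\|_\rho<1/4$ for some $1\le k\le25$. If $\|u\|_\rho<1/4$, then $\|u*u\|_\rho\le\frac12\|u\|_\rho$ by \eqref{star}. Hence $\|u_{k,j}\|_\rho\le2^{-j}$ for this $k$, and \eqref{star} gives $\|v_j\|_\rho\le4^{24}\,2^{-j}$. This bound does not depend on $\rho$, so we may take $v=v_j$ with $j$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{orbits}}

By Lemma~\ref{meridian} we may choose $\eta$ with $0<2\eta\le d(\mu)$. Take $v$ as in Lemma~\ref{small}, and let $\ncl{v}$ be its normal closure in $G$. Since $\rho_0(G)$ is dense, the closure of $\rho_0(\ncl{v})$ is normal in $\SU$. It is not central, so it is all of $\SU$. Hence there are conjugates $w_1,\dots,w_\ell$ of $v^{\pm1}$ such that $\|\mu w_1\cdots w_\ell\|_{\rho_0}<2\eta$.

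The elements $g_i=\mu w_1\cdots w_i$ $(0\le i\le\ell)$ are homological generators, and
\[
d(g_0)\ge2\eta,\qquad d(g_\ell)<2\eta,\qquad d(g_i)\ge d(g_{i-1})-\eta .
\]
The last inequality follows from \eqref{norm}, because $\|w_i\|_\rho\le\eta$ for all $\rho\in R$. So the first $g_i$ with $d(g_i)<2\eta$ satisfies $\eta\le d(g_i)<2\eta$.

Since $\eta$ can be arbitrarily small, $d$ takes infinitely many values in the open interval $(0,d(\mu))$ on homological generators. Choose one homological generator for each such value. These elements are persistent by Lemma~\ref{criterion}, and $d$ distinguishes their automorphic orbits. If the orbit of one of them, say $g$, contained $\mu^k$, then abelianizing would give $k=\pm1$. This would force $d(g)=d(\mu)$, a contradiction. \qed

\begin{remark}
Lemma~\ref{criterion} applies to all automorphic images of the chosen elements, so these orbits consist entirely of persistent elements. In general, automorphisms need not preserve persistence \cite[Proposition 6.1]{IMT2}.
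\end{remark}

\section{Minimizers via commutators}\label{sec:minimizers}

We deduce Theorem~\ref{minimizer} from Lemma~\ref{shrinking} in Subsection~\ref{subsec:minimizer}, and prove that lemma in Subsection~\ref{subsec:shrinking}. Besides the persistence of $\mu$, we use two standard facts about a hyperbolic knot $K$. Both are also used in \cite{IMT2}.

\begin{itemize}
\item[(F)] \emph{If $g\ne1$, then $\cS(g)$ is finite} \cite{GM,Osin,IchiMT}.
\item[(A)] \emph{A non-cyclic abelian subgroup of $G$ is conjugate to a subgroup of finite index in $\langle\mu,\lambda\rangle\cong\mathbb{Z}^2$}; see \cite[Chapter D]{BP}.
\end{itemize}

Fact (F) is a direct consequence of Thurston's hyperbolic Dehn surgery theorem \cite[Section 5.8]{Thurston}. Along any sequence of distinct slopes $r$, the manifolds $K(r)$ are eventually hyperbolic, and their suitably normalized holonomies, composed with $p_r$, converge to the faithful holonomy of $G$. So eventually $p_r(g)\ne1$.

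\subsection{Finding a minimizer}\label{subsec:minimizer}

\begin{thmminimizer}
If $K$ is a torsion-free hyperbolic knot and $H\ne\{1\}$ is a subgroup of $G(K)$, then $H$ contains a minimizer.
\end{thmminimizer}

\begin{claim}\label{pair}
For any $g,h\in G$ there is $f\in\langle g,h\rangle$ with $\cS(f)\subset\cS(g)\cap\cS(h)$.
\end{claim}

\begin{proof}
If $g$ and $h$ do not commute, take $f=g^mh$ with $m$ given by Lemma~\ref{shrinking}. If $\langle g,h\rangle$ is cyclic, let $f$ be a generator. Otherwise, by (A), $\langle g,h\rangle$ contains a conjugate $f$ of $\mu^k$ for some $k\ne0$. For every $r\in\Q$, the element $p_r(\mu)$ is nontrivial in a torsion-free group, so $\cS(f)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimizer}]
Choose $h_0\in H$ so that $\cS(h_0)$ has the least possible cardinality. This cardinality is finite by (F), since $H\ne\{1\}$. For $h\in H$, Claim~\ref{pair} gives $f\in H$ with $\cS(f)\subset\cS(h_0)\cap\cS(h)$. Minimality forces $\cS(f)=\cS(h_0)$, so $\cS(h_0)\subset\cS(h)$. As $h$ was arbitrary, $\cS(h_0)=\cS_\cap(H)$.
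\end{proof}

\subsection{Shrinking Lemma for non-commuting elements}\label{subsec:shrinking}

The use of the elements $g^mh$, and the remark that torsion-freeness leaves at most one exceptional $m$ for each slope, come from \cite{IMT1} and \cite[Lemma 3.4]{IMT2}. The commutator shows that only finitely many slopes matter.

\begin{lemma}\label{shrinking}
Let $K$ be a torsion-free hyperbolic knot, and suppose that $g,h\in G$ do not commute. Then
\[
\cS(g^mh)=\cS(g)\cap\cS(h)
\]
for all but finitely many integers $m$. The number of exceptions is at most $|\cS([g,h])|$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ holds for all $m$. Suppose that equality fails for $m$, and choose $r\in\cS(g^mh)$ outside $\cS(g)\cap\cS(h)$. Then
\begin{equation}\label{power}
p_r(h)=p_r(g)^{-m}.
\end{equation}
In particular $p_r(g)$ and $p_r(h)$ commute, so $r$ belongs to $\cS([g,h])$, which is finite by (F). Moreover $p_r(g)\ne1$, since otherwise \eqref{power} would give $p_r(h)=1$ as well. Thus $p_r(g)$ has infinite order, and \eqref{power} shows that $r$ determines $m$. So the exceptional integers inject into $\cS([g,h])$.
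\end{proof}

\section{Subgroups and their complements}

\begin{proof}[Proof of Theorem~\ref{characterization}]
A slope $r$ lies in $\cS_\cap(H)$ exactly when $H\subset\ncl{r}$, so (2) and (3) are equivalent. Clearly (1) implies (3). If (3) holds, then $H\ne\{1\}$, and the minimizer given by Theorem~\ref{minimizer} is persistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complement}]
The conjugates of $\mu$ are persistent by Property P. They generate $G$, so no proper subgroup contains all of them.
\end{proof}

\section{A further question}

A \emph{pseudo-meridian} is a normal generator of $G$ outside the automorphic orbit of $\mu$. Silver, Whitten and Williams \cite{SWW} conjectured that every nontrivial knot group has one. Any normal generator $g$ satisfies $d(g)>0$: if $\mu$ is a product of $k$ conjugates of $g^{\pm1}$, then $d(\mu)\le k\,d(g)$ by \eqref{norm}. The elements found in Section~\ref{sec:orbits} also satisfy $d>0$, but our argument does not show that they normally generate $G$. A positive answer to the following question would give a pseudo-meridian for every nontrivial knot.

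\begin{question}
Does every nontrivial knot group have a normal generator $g$ with $d(g)\ne d(\mu)$?
\end{question}

\end{document}
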